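# A short proof of existence and weak-strong uniqueness for damage systems in viscoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasarzik, Rocca and Rossi established three results for a model of irreversible damage in a viscoelastic body: global existence of weak solutions, local existence of strong solutions, and weak-strong uniqueness. We give short proofs of all three. Once the Laplacian is replaced by its Yosida approximation, the damage law is an ordinary differential equation, so both kinds of solutions can be built with the Picard–Lindelöf theorem and one limit passage. For uniqueness we compare the two equations separately, without a relative energy. Several convexity and growth assumptions become unnecessary. We also correct the hypotheses on the boundary and on the initial data in the local existence theorem.

**AMS subject classification:** 35D30, 35D35, 35K86, 74A45.

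## 1. Introduction

This paper concerns the system

$$u_{tt}-\operatorname{div}\big(a(\chi)\mathbb C\varepsilon(u)+b(\chi)\mathbb V\varepsilon(u_t)\big)=f\quad\text{in }Q,\tag{1.1a}$$

$$\chi_t+\partial I_{(-\infty,0]}(\chi_t)-\Delta\chi+a'(\chi)e(u)+\partial W(\chi)\ni0\quad\text{in }Q,\tag{1.1b}$$

$$u(0)=u_0,\qquad u_t(0)=v_0,\qquad\chi(0)=\chi_0,\tag{1.1c}$$

$$\partial_\nu\chi=0,\qquad\big(a(\chi)\mathbb C\varepsilon(u)+b(\chi)\mathbb V\varepsilon(u_t)\big)\nu+\gamma_1u_t+\gamma_2u=g\quad\text{on }\partial\Omega\times(0,T).\tag{1.1d}$$

Here $Q=\Omega\times(0,T)$, where $\Omega\subset\mathbb R^d$, $d\le3$, is a bounded Lipschitz domain with outer normal $\nu$, and $\gamma_1,\gamma_2\ge0$. The displacement $u$ has symmetric gradient $\varepsilon(u)$, and

$$e(u):=\tfrac12\mathbb C\varepsilon(u):\varepsilon(u).$$

The variable $\chi$ equals $1$ in sound material and $0$ in fully damaged material. The model comes from Frémond's theory [F].

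### Mathematical difficulties

The flow rule (1.1b) contains two possibly multivalued terms, and its source $a'(\chi)e(u)$ is only integrable when $u$ has finite energy. Local solutions of related models were found in [BS, BSS, AS]. A weak formulation by a one-sided inequality and an energy inequality was introduced in [HK].

Lasarzik, Rocca and Rossi [LRR] treated (1.1) without any higher-order regularization of the damage gradient. Their weak solutions come from a variational time discretization with a convex-concave splitting. For strong solutions they combine a Galerkin scheme, mollified Yosida approximations, an additional second-order term in time, Schauder's theorem, and a scaling relation between the regularization parameters. Uniqueness follows from a relative energy inequality. We know of no other proofs of these results.

### Our results

We reprove the three main theorems of [LRR], namely Theorems 2.3, 2.9 and 2.12 there. The starting point is the equivalence

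$$\chi_t+\partial I_{(-\infty,0]}(\chi_t)+z\ni0\quad\Longleftrightarrow\quad\chi_t=-z^+ .\tag{1.2}$$

The map $z\mapsto z^+$ is Lipschitz, so the irreversibility constraint needs no regularization.

1. For weak solutions we solve (1.2) as an ODE in $L^\infty(\Omega)$. The approximate energy balance is an identity, and no convexity of $a$ or $W$ is needed.
2. For strong solutions we solve (1.2) as an ODE in $L^2(\Omega)$. The higher estimate for the damage reduces to two sign observations (Lemma 4.1), made directly on the approximation. No growth conditions are needed.
3. For uniqueness we use that a weak solution satisfies the mechanical energy balance exactly. The two equations can then be compared one at a time.

Several ingredients are known. The form (1.2) is used in [AK, AE]. Yosida regularization of the elliptic part of a doubly nonlinear equation goes back to Barbu and Arai; see [AE] for its use in an irreversible Allen–Cahn equation, including an $L^2$ estimate of the multiplier. The regularized gradient energy (2.6) is that of the two-field damage model of [DH]. Meyer and Susu [MS] analysed a quasistatic version of that model through an ODE, and studied its penalization limit. From [LRR] we take the norms in the strong estimate, the elasticity eigenbasis, and the cross-testing and sign argument in the uniqueness proof. Our contribution is the simpler route to the three theorems. No result of [LRR] is used.

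One statement needs a correction. As printed, [LRR, Theorem 2.9] allows any $C^1$ domain and imposes no boundary condition on $v_0$ or $\chi_0$. Appendix A shows that it fails in this generality. We prove it under the elliptic regularity used in [LRR] and the two necessary compatibility conditions.

## 2. Main results

**Notation.** We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and omit $\Omega$ and the target space from function spaces. We set $r^\pm=\max\{\pm r,0\}$, $Q_t=\Omega\times(0,t)$ and $[h]_0^t=h(t)-h(0)$.

Throughout, $\mathbb C$ and $\mathbb V$ are constant tensors with the symmetries $\mathbb E_{ijkl}=\mathbb E_{klij}=\mathbb E_{jikl}$, positive definite on symmetric matrices. We always assume $b\ge b_0>0$.

### 2.1. Existence of weak solutions

**Hypothesis A.** The function $a\in C^1(\mathbb R)$ is nondecreasing and vanishes on $(-\infty,0]$. Moreover $b\in C^0(\mathbb R)$, $W\in C^1(\mathbb R)$, and $W(0)\le W(r)$ for $r\le0$.

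**Hypothesis B.** We have $f\in L^2(0,T;(H^1)^*)$, $g\in L^2(0,T;H^{-1/2}(\partial\Omega))$, $u_0\in H^1$, $v_0\in L^2$, and $\chi_0\in H^1$ with $0\le\chi_0\le1$.

Define $F\in L^2(0,T;(H^1)^*)$ by $\langle F,\varphi\rangle=\langle f,\varphi\rangle+\langle g,\varphi|_{\partial\Omega}\rangle$, and set

$$\mathcal B(\chi,u;\varphi)=\int_\Omega\big(a(\chi)\mathbb C\varepsilon(u)+b(\chi)\mathbb V\varepsilon(u_t)\big):\varepsilon(\varphi)+\int_{\partial\Omega}(\gamma_1u_t+\gamma_2u)\cdot\varphi,$$

$$\mathcal E=\tfrac12\|u_t\|^2+\tfrac12\|\nabla\chi\|^2+\int_\Omega\big(a(\chi)e(u)+W(\chi)\big)+\frac{\gamma_2}2\int_{\partial\Omega}|u|^2,$$

$$\mathcal D=\|\chi_t\|^2+\int_\Omega b(\chi)\mathbb V\varepsilon(u_t):\varepsilon(u_t)+\gamma_1\int_{\partial\Omega}|u_t|^2 .$$

**Definition 2.1.** A *weak solution* is a pair

$$u\in H^1(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)\cap H^2(0,T;(H^1)^*),$$

$$\chi\in L^\infty(0,T;H^1)\cap L^\infty(Q)\cap H^1(0,T;L^2)$$

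that satisfies (1.1c), $\chi\ge0$, $\chi_t\le0$, and the following relations. For almost every $t$,

$$\langle u_{tt},\varphi\rangle+\mathcal B(\chi,u;\varphi)=\langle F,\varphi\rangle\qquad\text{for all }\varphi\in H^1,\tag{2.1}$$

$$\int_\Omega\big(\chi_t+a'(\chi)e(u)+W'(\chi)\big)\psi+(\nabla\chi,\nabla\psi)\ge0\qquad\text{for all }\psi\in H^1\cap L^\infty,\ \psi\le0.\tag{2.2}$$

For every $t\in[0,T]$,

$$\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0)+\int_0^t\langle F,u_t\rangle.\tag{2.3}$$

**Theorem 2.2.** *Under Hypotheses A and B there is a weak solution on $[0,T]$.*

### 2.2. Existence of strong solutions

In the remaining two theorems, $\mathbb V=\mathbb C$, $\gamma_1=\gamma_2=0$ and $g=0$.

**Hypothesis C.** We have $a,b\in C^2(\mathbb R)$ and $W(r)=\breve W(r)-\frac\ell2r^2$, where $\ell\ge0$ and $\breve W:\mathbb R\to(-\infty,\infty]$ is proper, convex and lower semicontinuous. We write $\beta=\partial\breve W$.

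**Hypothesis D.** We have $f\in L^2(0,T;H^1)$, $u_0\in H^3$, $v_0\in H^2$ and $\chi_0\in H^2$, with

$$\mathbb C\varepsilon(u_0)\nu=\mathbb C\varepsilon(v_0)\nu=0,\qquad\partial_\nu\chi_0=0\quad\text{on }\partial\Omega.$$

There is $\xi_0\in L^2$ with $\xi_0\in\beta(\chi_0)$ almost everywhere.

**Definition 2.3.** A *strong solution* on $[0,T_*]$ is a pair

$$u\in H^1(0,T_*;H^3)\cap W^{1,\infty}(0,T_*;H^2)\cap H^2(0,T_*;H^1),$$

$$\chi\in L^\infty(0,T_*;H^2)\cap H^1(0,T_*;H^1)$$

that satisfies (1.1a) almost everywhere, (1.1c), and the boundary conditions $\mathbb C\varepsilon(u)\nu=0$, $\partial_\nu\chi=0$. In addition, there are $\xi,\eta\in L^2(Q_{T_*})$ such that, almost everywhere,

$$\chi_t+\eta-\Delta\chi+\xi-\ell\chi+a'(\chi)e(u)=0,\qquad\xi\in\beta(\chi),\quad\eta\ge0,\quad\chi_t\le0,\quad\eta\chi_t=0.\tag{2.4}$$

For differentiable $W$, the term $\xi-\ell\chi$ is read as $W'(\chi)$. As in [LRR, Remark 2.10], the sign of $\chi$ is not prescribed here.

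Let $A$ be the Neumann Laplacian, that is, the self-adjoint operator in $L^2$ associated with the form $(\nabla\cdot,\nabla\cdot)$ on $H^1$. Let $\Lambda$ be the self-adjoint operator associated with

$$((v,w)):=(v,w)+(\mathbb C\varepsilon(v),\varepsilon(w)),\qquad v,w\in H^1.$$

Thus $\Lambda=I-\operatorname{div}\mathbb C\varepsilon(\cdot)$ with zero traction. Our assumption on the domain is

$$D(A)\subset H^2,\qquad D(\Lambda)\subset H^2,\qquad D(\Lambda^{3/2})\subset H^3.\tag{H$_\Omega$}$$

This is the regularity used in [LRR, Lemma 4.1 and Proposition A.1]. It holds if $\partial\Omega$ is of class $C^{2,1}$, by Korn's inequality and [M, Theorem 4.18].

**Theorem 2.4.** *Under Hypotheses C, D and (H$_\Omega$), there is a strong solution on $[0,T_*]$ for some $T_*\in(0,T]$.*

### 2.3. Weak-strong uniqueness

**Hypothesis E.** The function $a\in C^2(\mathbb R)$ is nondecreasing, $b\in C^1(\mathbb R)$, and $W\in C^2(\mathbb R)$.

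**Theorem 2.5.** *Assume Hypothesis E. A weak solution and a strong solution on $[0,T_*]$ with the same initial data and the same force $f\in L^2(0,T;(H^1)^*)$ coincide on $[0,T_*]$.*

### 2.4. Standard tools

We use Korn's inequality $\|v\|_{H^1}\le C(\|v\|+\|\varepsilon(v)\|)$ and the Sobolev and Rellich embeddings. We also use the Picard–Lindelöf theorem in this form: if $N$ is Lipschitz on bounded subsets of a Banach space and $h$ is integrable, then the Cauchy problem for $y'=N(y)+h(t)$ has a maximal solution, which continues as long as it stays bounded.

Set

$$K_n=(I+A/n)^{-1},\qquad A_n=AK_n=n(I-K_n).$$

By the spectral theorem, $K_n$ is a self-adjoint contraction on $L^2$. It is also a contraction on $H^1$ and on $D(A)$, and it tends strongly to the identity in each of these spaces. By the weak maximum principle it preserves order. It also preserves constants, so it is a contraction on $L^\infty$.

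For $\phi\in L^2$ and $\psi\in H^1$ we have

$$(A_n\phi,\psi)=(\nabla K_n\phi,\nabla\psi),\qquad(A_n\psi,\psi)\le\|\nabla\psi\|^2.\tag{2.5}$$

Splitting $\phi=K_n\phi+(\phi-K_n\phi)$ gives

$$(A_n\phi,\phi)=\|\nabla K_n\phi\|^2+n\|\phi-K_n\phi\|^2.\tag{2.6}$$

## 3. Proof of Theorem 2.2

### 3.1. The approximate system and its estimates

Let $a_n'$, $b_n$, $W_n'$ be the piecewise affine interpolants of $a'$, $b$, $W'$ at the points $j/n$, $0\le j\le n$, extended by constants outside $[0,1]$. Let $a_n,W_n$ be the primitives with $a_n(0)=0$ and $W_n(0)=W(0)$. All five functions are Lipschitz and converge uniformly on $[0,1]$. Hypothesis A gives

$$a_n,\ a_n'\ge0,\qquad b_n\ge b_0,\qquad a_n'(r)=0\ \text{ and }\ W_n'(r)=W'(0)\le0\quad\text{for }r\le0.\tag{3.1}$$

Define $\mathcal B_n,\mathcal E_n,\mathcal D_n$ with these coefficients, replacing $\|\nabla\chi\|^2$ by $(A_n\chi,\chi)$ in $\mathcal E_n$.

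Let $X_n$ be the space of polynomial vector fields of degree at most $n$. The union of these spaces is dense in $H^1$. Choose $u_0^n,v_0^n\in X_n$ with $u_0^n\to u_0$ in $H^1$ and $v_0^n\to v_0$ in $L^2$. Starting from $(u_0^n,v_0^n,\chi_0)$, we solve

$$\begin{aligned}&(u_{tt},\varphi)+\mathcal B_n(\chi,u;\varphi)=\langle F,\varphi\rangle\qquad\text{for all }\varphi\in X_n,\\&\chi_t=-z^+,\qquad z=A_n\chi+a_n'(\chi)e(u)+W_n'(\chi).\end{aligned}\tag{3.2}$$

This is an ODE for $(u,u_t,\chi)$ in $X_n\times X_n\times L^\infty$, and Picard–Lindelöf applies.

**Claim 1:** $0\le\chi\le1$.

The upper bound follows from $\chi_t\le0$. Let $m(t)=\|\chi^-(t)\|_{L^\infty}$, so that $K_n\chi\ge-m$. On the set $\{\chi<0\}$, (3.1) gives $z\le n(\chi-K_n\chi)\le nm$. Hence $(\chi^-)_t\le nm$ almost everywhere, and $m(t)\le n\int_0^tm$. Gronwall's lemma yields $m=0$.

**Claim 2:** the solution exists on $[0,T]$, and, uniformly in $n$,

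$$\sup_{[0,T]}\big(\|u_t\|^2+(A_n\chi,\chi)\big)+\int_0^T\big(\|u_t\|_{H^1}^2+\|\chi_t\|^2\big)\le C.\tag{3.3}$$

Take $\varphi=u_t$ in (3.2) and add the identity $(\chi_t+z,\chi_t)=0$. This gives

$$\mathcal E_n(t)+\int_0^t\mathcal D_n=\mathcal E_n(0)+\int_0^t\langle F,u_t\rangle.\tag{3.4}$$

By (2.5), $\limsup_n\mathcal E_n(0)\le\mathcal E(0)$. By Claim 1, $W_n(\chi)$ is uniformly bounded. By Korn's inequality,

$$\langle F,u_t\rangle\le\tfrac12\mathcal D_n+\tfrac12\|u_t\|^2+C\|F\|_{(H^1)^*}^2.$$

Gronwall's lemma now gives (3.3) on the interval of existence. The solution therefore stays bounded and reaches time $T$.

### 3.2. Conclusion of the proof

Denote the solution by $(u_n,\chi_n)$. By (3.3) and (2.6), $K_n\chi_n$ is bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, and $\chi_n-K_n\chi_n\to0$ in $C([0,T];L^2)$. Weak compactness and the Arzelà–Ascoli theorem give a subsequence with

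$$u_n\rightharpoonup u\ \text{ in }H^1(0,T;H^1),\qquad\chi_n\to\chi\ \text{ in }C([0,T];L^2),\qquad\partial_t\chi_n\rightharpoonup\chi_t\ \text{ in }L^2(Q).$$

For every $t$, moreover, $u_n(t)\rightharpoonup u(t)$ and $K_n\chi_n(t)\rightharpoonup\chi(t)$ in $H^1$. The limit inherits the bounds, the constraints, and the initial values $u_0,\chi_0$.

The coefficients $a_n(\chi_n)$, $a_n'(\chi_n)$, $b_n(\chi_n)$, $W_n(\chi_n)$, $W_n'(\chi_n)$ are uniformly bounded. They converge in measure, both in $Q$ and at each fixed time. If $c_n\ge0$ is uniformly bounded, $c_n\to c$ in measure, and $w_n\rightharpoonup w$ in $L^2$, then $c_nw_n\rightharpoonup cw$ and $\sqrt{c_n}\,w_n\rightharpoonup\sqrt c\,w$. Consequently

$$\int c\,\mathbb Ew:w\le\liminf_n\int c_n\,\mathbb Ew_n:w_n,\qquad\mathbb E\in\{\mathbb C,\mathbb V\}.\tag{3.5}$$

*Momentum balance.* Fix a polynomial $\varphi$ and integrate (3.2) in time. For every $t$,

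$$(\partial_tu_n(t),\varphi)\to(v_0,\varphi)+\int_0^t\big(\langle F,\varphi\rangle-\mathcal B(\chi,u;\varphi)\big).$$

The integrand defines an element of $L^2(0,T;(H^1)^*)$. By density and (3.3), we obtain $u\in H^2(0,T;(H^1)^*)$, equation (2.1), and $u_t(0)=v_0$. We also obtain $\partial_tu_n(t)\rightharpoonup u_t(t)$ in $L^2$ for every $t$.

*Energy inequality.* Take the lower limit in (3.4), using (2.6) and (3.5). This gives (2.3) for every $t$.

*One-sided inequality.* Multiply $\partial_t\chi_n+z_n=-z_n^-\le0$ by $\psi\in H^1\cap L^\infty$ with $\psi\le0$. By (2.5), for $s<t$,

$$\int_s^t\!\!\int_\Omega a_n'(\chi_n)|\psi|\,e(u_n)\le\int_s^t\Big(\big(\partial_t\chi_n+W_n'(\chi_n),\psi\big)+(\nabla K_n\chi_n,\nabla\psi)\Big).$$

The right side converges, and (3.5) applies to the left side. Thus (2.2) holds for almost every $t$, simultaneously for a countable family of bounded $\psi$ that is dense in $\{\psi\in H^1:\psi\le0\}$. Since $a'(\chi)e(u)\ge0$, Fatou's lemma extends it to every admissible $\psi$. ∎

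**Remark 3.1.** The proof only needs increasing finite-dimensional spaces $X_n\subset W^{1,\infty}$ with dense union. Taking them in $C_c^\infty(\Omega)$ and replacing $H^1$ by $H_0^1$ for the displacement covers homogeneous Dirichlet conditions.

## 4. Proof of Theorem 2.4

### 4.1. The approximate system

Let $\beta_n$ be the Yosida approximation of $\beta$ with parameter $1/n$. We need three classical facts [B, Chapter II and Lemma 3.3].

* **(B1)** The function $\beta_n$ is nondecreasing and Lipschitz, $\beta_n(r)\in\beta(r-\beta_n(r)/n)$, and $|\beta_n(r)|\le|\xi|$ whenever $\xi\in\beta(r)$. Also $\beta_n=\breve W_n'$, where $\breve W_n\uparrow\breve W$ pointwise.
* **(B2)** If $r_n\to r$ and $\xi_n\rightharpoonup\xi$ in $L^2$, and $\xi_n\in\beta(r_n)$ almost everywhere, then $\xi\in\beta(r)$ almost everywhere.
* **(B3)** Let $\Phi$ be proper, convex and lower semicontinuous on $L^2$. If $\chi\in H^1(0,t;L^2)$, $\omega\in L^2(Q_t)$, and $\omega\in\partial\Phi(\chi)$ at almost every time, then $[\Phi(\chi)]_0^t=\int_0^t(\omega,\chi_t)$.

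Put $|v|_k=\|\Lambda^{k/2}v\|$. For $k=1,2,3$ this norm is equivalent to the $H^k$ norm on $D(\Lambda^{k/2})$, by Korn's inequality, (H$_\Omega$) and the closed graph theorem. Likewise $\|\phi\|_{H^2}\le C(\|\phi\|+\|A\phi\|)$ on $D(A)$. Hypothesis D gives $u_0\in D(\Lambda^{3/2})$, $v_0\in D(\Lambda)$ and $\chi_0\in D(A)$.

Now let $X_n\subset H^3$ be spanned by the first $n$ eigenfunctions of $\Lambda$. The $L^2$ projection $P_n$ onto $X_n$ is orthogonal for each norm $|\cdot|_k$. Starting from $(P_nu_0,P_nv_0,\chi_0)$, we solve

$$\begin{aligned}&u_{tt}=P_n\big[f+\operatorname{div}\big(a(\theta)\mathbb C\varepsilon(u)+b(\theta)\mathbb C\varepsilon(u_t)\big)\big],\qquad\theta=K_n\chi,\\&\chi_t=-z^+,\qquad z=A_n\chi+\beta_n(\chi)+G,\qquad G=a'(\theta)e(u)-\ell\theta.\end{aligned}\tag{4.1}$$

Elements of $X_n$ have zero traction, so the product of the divergence term with $\varphi\in X_n$ equals $-(a(\theta)\mathbb C\varepsilon(u)+b(\theta)\mathbb C\varepsilon(u_t),\varepsilon(\varphi))$. Also $K_n$ maps $L^2$ boundedly into $H^2\subset L^\infty$, and $X_n\subset W^{1,\infty}$. Hence Picard–Lindelöf applies in $X_n\times X_n\times L^2$. Along the solution, $G$ and $z$ are locally Lipschitz in time with values in $L^2$.

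### 4.2. A priori estimates

**Lemma 4.1.** *The solution of (4.1) satisfies*

$$\|A\theta\|^2+\|\beta_n(\chi)\|^2\le\|z-G\|^2,\tag{4.2}$$

$$\frac12\frac d{dt}\|z\|^2+\|\nabla\theta_t\|^2\le(G_t,z).\tag{4.3}$$

*Proof.* We have $A\theta=A_n\chi=n(\chi-\theta)$. Since $\beta_n$ is nondecreasing,

$$(A_n\chi,\beta_n(\chi))=n\big(\chi-\theta,\beta_n(\chi)-\beta_n(\theta)\big)+(\nabla\theta,\nabla\beta_n(\theta))\ge0.$$

This proves (4.2).

For (4.3), multiply $z_t=A_n\chi_t+(\beta_n(\chi))_t+G_t$ by $z$. Note that $z=-\chi_t-z^-$ and $z^-\chi_t=0$.

First, $(\beta_n(\chi))_t=\kappa\chi_t$ with a bounded $\kappa\ge0$. Its product with $z$ is $-\kappa\chi_t^2\le0$.

Second, $K_n\chi_t\le0$ because $K_n$ preserves order. Therefore, by (2.6),

$$(A_n\chi_t,z)=-(A_n\chi_t,\chi_t)+n(K_n\chi_t,z^-)\le-\|\nabla\theta_t\|^2.\qquad∎$$

Write $v=u_t$ and

$$Y=|u|_3^2+|v|_2^2+\|\chi\|^2+\|G\|^2+\|z\|^2.$$

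The functions $K_n\chi_0$ are bounded in $H^2$, and $\|A_n\chi_0\|\le\|A\chi_0\|$, $\|\beta_n(\chi_0)\|\le\|\xi_0\|$. Thus $Y(0)\le R-1$ for some $R$ independent of $n$.

**Lemma 4.2.** *There is $C_R$, independent of $n$, such that, as long as $Y\le R$,*

$$Y'+b_0|v|_3^2+2\|\nabla\theta_t\|^2\le C_R\big(1+\|f\|_{H^1}^2\big),\tag{4.4}$$

$$|v_t|_1\le C_R\big(1+\|f\|_{H^1}+|v|_3\big).\tag{4.5}$$

*Proof.* By (4.2), $\|\theta\|_{H^2}\le C_R$. Since $H^2\subset W^{1,4}\subset L^\infty$, the functions $a(\theta)$ and $b(\theta)$ are bounded in $H^2$, and $\varepsilon(u)$ is bounded in $L^\infty$.

*Damage.* We have $\|\theta_t\|\le\|\chi_t\|\le\|z\|$ and

$$G_t=\big(a''(\theta)e(u)-\ell\big)\theta_t+a'(\theta)\mathbb C\varepsilon(u):\varepsilon(v).$$

Hence $\|G_t\|\le C_R$, and (4.3) gives

$$\frac d{dt}\big(\|\chi\|^2+\|G\|^2+\|z\|^2\big)+2\|\nabla\theta_t\|^2\le C_R.\tag{4.6}$$

*Displacement.* Put $y=\Lambda v\in X_n$, so that $|y|_1=|v|_3$. The momentum equation reads

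$$v_t=P_n\big(h-b(\theta)y\big),\qquad h=f+\operatorname{div}\big(a(\theta)\mathbb C\varepsilon(u)\big)+b(\theta)v+\mathbb C\varepsilon(v)\nabla b(\theta).$$

The product estimate $\|pq\|_{H^1}\le C\|p\|_{W^{1,4}}\|q\|_{H^1}$ gives

$$|h|_1\le C_R\big(1+\|f\|_{H^1}+\|v\|_{W^{2,4}}\big),\qquad|b(\theta)y|_1\le C_R|v|_3.$$

This proves (4.5), since $H^3\subset W^{2,4}$. Moreover,

$$((b(\theta)y,y))\ge b_0|y|_1^2-C\|\nabla b(\theta)\|_{L^4}\|y\|_{L^4}|y|_1\ge b_0|v|_3^2-C_R\|v\|_{W^{2,4}}|v|_3.$$

Take the product $((\cdot,y))$ of the momentum equation, and add $\frac12\frac d{dt}|u|_3^2\le\sqrt R\,|v|_3$. We obtain

$$\frac12\frac d{dt}\big(|u|_3^2+|v|_2^2\big)+b_0|v|_3^2\le C_R\big(1+\|f\|_{H^1}+\|v\|_{W^{2,4}}\big)|v|_3.$$

The embedding $H^3\subset W^{2,4}$ is compact, so $\|v\|_{W^{2,4}}\le\delta|v|_3+C_\delta\|v\|$ for every $\delta>0$. Choose $\delta$ small, apply Young's inequality, and add (4.6). This gives (4.4). ∎

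Choose $T_*\in(0,T]$ with

$$C_R\int_0^{T_*}\big(1+\|f\|_{H^1}^2\big)<1.$$

By (4.4), $Y$ cannot reach $R$ on $[0,T_*]$. Every approximate solution therefore exists on this interval.

### 4.3. Limit passage and conclusion of the proof

Restore the index $n$. By (4.2), (4.4) and (4.5), the pairs $(u_n,\theta_n)$ are bounded in the spaces of Definition 2.3. The functions $\partial_t\chi_n$, $\beta_n(\chi_n)$ and $z_n$ are bounded in $L^\infty(0,T_*;L^2)$. Also $\chi_n-\theta_n=A\theta_n/n\to0$ in $C([0,T_*];L^2)$.

Along a subsequence, $(u_n,\theta_n)$ converges weakly-* in those spaces to some $(u,\chi)$. By Rellich and Arzelà–Ascoli,

$$u_n\to u\ \text{ in }C([0,T_*];W^{1,\infty}),\qquad\theta_n\to\chi\ \text{ in }C([0,T_*];H^1\cap L^\infty).$$

In particular, $G_n\to G:=a'(\chi)e(u)-\ell\chi$ uniformly. We may also assume that, in $L^2(Q_{T_*})$,

$$\partial_t\chi_n\rightharpoonup\chi_t,\qquad\beta_n(\chi_n)\rightharpoonup\xi,\qquad z_n^-\rightharpoonup\eta.$$

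Testing the momentum equation with a fixed eigenfunction and passing to the limit gives (1.1a). The initial conditions pass to the limit. So do the boundary conditions, which define closed subspaces of $H^2$. By (B1) and (B2), $\xi\in\beta(\chi)$. Finally, the identity $\partial_t\chi_n+z_n^-+z_n=0$ yields

$$\chi_t+\eta+A\chi+\xi+G=0,\qquad\eta\ge0,\qquad\chi_t\le0.$$

It remains to prove $\eta\chi_t=0$. Set

$$\Phi_n(\phi)=\tfrac12(A_n\phi,\phi)+\int_\Omega\breve W_n(\phi),\qquad\Phi(\phi)=\tfrac12\|\nabla\phi\|^2+\int_\Omega\breve W(\phi),$$

with $\Phi=\infty$ outside $H^1$. Integrating $(\partial_t\chi_n+z_n,\partial_t\chi_n)=0$ gives

$$\int_0^{T_*}(\partial_t\chi_n+G_n,\partial_t\chi_n)+\Phi_n(\chi_n(T_*))=\Phi_n(\chi_0)\le\Phi(\chi_0).\tag{4.7}$$

The right side is finite, because $\breve W(\chi_0)\le\breve W(r_0)+\xi_0(\chi_0-r_0)$ for any $r_0\in\operatorname{dom}\breve W$.

We have $\liminf_n\Phi_n(\chi_n(T_*))\ge\Phi(\chi(T_*))$. For the gradient part this follows from (2.6). For the potential, use $\breve W_n\ge\breve W_m$ for $n\ge m$ and the $L^2$ continuity of $\phi\mapsto\int\breve W_m(\phi)$, then let $m\to\infty$.

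Take the lower limit in (4.7) and apply (B3) with $\omega=A\chi+\xi\in\partial\Phi(\chi)$. We find

$$0\ge\int_0^{T_*}(\chi_t+G+A\chi+\xi,\chi_t)=\iint_{Q_{T_*}}\eta\,|\chi_t|.$$

Thus $\eta\chi_t=0$, and (2.4) holds. ∎

## 5. Proof of Theorem 2.5

Let $(u,\chi)$ be the weak solution and $(\tilde u,\tilde\chi)$ the strong one, with multiplier $\tilde\eta$. Set

$$w=u-\tilde u,\qquad\rho=\chi-\tilde\chi,\qquad G=a'(\chi)e(u)+W'(\chi),\qquad\tilde G=a'(\tilde\chi)e(\tilde u)+W'(\tilde\chi).$$

The functions $\chi$, $\tilde\chi$ and $\varepsilon(\tilde u)$ are bounded, and constants may depend on their bounds. Since $\tilde u_t\in L^2(0,T_*;H^3)$, the function $k=1+\|\varepsilon(\tilde u_t)\|_{L^\infty}^2$ is integrable in time.

We need two product rules. First, for every $p\in H^1(0,T_*;H^1)$,

$$\iint_{Q_t}a'(\chi)\chi_t\,e(p)=\Big[\int_\Omega a(\chi)e(p)\Big]_0^t-\iint_{Q_t}a(\chi)\mathbb C\varepsilon(p):\varepsilon(p_t).\tag{5.1}$$

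To see this, integrate by parts in time for almost every fixed $x$, then integrate over $\Omega$. The terms on the right are integrable. The integrand on the left has one sign, so it is integrable too.

Second, for $\phi\in L^\infty(0,T_*;H^1)\cap H^1(0,T_*;L^2)$,

$$\big[(\nabla\phi,\nabla\tilde\chi)\big]_0^t=\int_0^t\big((\nabla\phi,\nabla\tilde\chi_t)+(\phi_t,A\tilde\chi)\big).\tag{5.2}$$

This follows by differentiating $(A_n\phi,\tilde\chi)$ and letting $n\to\infty$, using (2.5).

**Step 1: the momentum balance.** The strong solution also satisfies (2.1). Test the difference of the two equations with $w_t$. This is allowed because $w_t\in L^2(0,T_*;H^1)$ and $w_{tt}\in L^2(0,T_*;(H^1)^*)$. The difference of the stresses is

$$b(\chi)\mathbb C\varepsilon(w_t)+a(\chi)\mathbb C\varepsilon(w)+\big(a(\chi)-a(\tilde\chi)\big)\mathbb C\varepsilon(\tilde u)+\big(b(\chi)-b(\tilde\chi)\big)\mathbb C\varepsilon(\tilde u_t).$$

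Since $b\ge b_0$ and $a,b$ are locally Lipschitz, Young's inequality gives

$$\|w_t(t)\|^2+\int_0^t\|\varepsilon(w_t)\|^2\le C\int_0^tk\,\big(\|\rho\|^2+\|\varepsilon(w)\|^2\big).\tag{5.3}$$

**Step 2: comparison of the flow rules.** Test (2.1) with $u_t$ and subtract the result from (2.3). By (5.1) with $p=u$, we have $G\chi_t\in L^1$ and

$$\tfrac12\big[\|\nabla\chi\|^2\big]_0^t+\iint_{Q_t}(\chi_t+G)\chi_t\le0.\tag{5.4}$$

Next take $\psi=\max\{\tilde\chi_t,-j\}$ in (2.2), integrate in time, and let $j\to\infty$. Monotone convergence applies to $a'(\chi)e(u)|\psi|$, and all other terms converge. Hence $G\tilde\chi_t\in L^1$ and

$$\iint_{Q_t}\big((\chi_t+G)\tilde\chi_t+\nabla\chi\cdot\nabla\tilde\chi_t\big)\ge0.\tag{5.5}$$

The strong flow rule and $\tilde\eta\tilde\chi_t=0$ give

$$\iint_{Q_t}(\tilde\chi_t+A\tilde\chi+\tilde G)\rho_t=-\iint_{Q_t}\tilde\eta\chi_t\ge0.\tag{5.6}$$

Subtract (5.5) and (5.6) from (5.4). Using (5.2) with $\phi=\chi$ and $\phi=\tilde\chi$, we obtain

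$$\tfrac12\|\nabla\rho(t)\|^2+\iint_{Q_t}\big(\rho_t^2+(G-\tilde G)\rho_t\big)\le0.\tag{5.7}$$

**Step 3: the quadratic term.** Write $G-\tilde G=a'(\chi)e(w)+S$, where

$$S=a'(\chi)\mathbb C\varepsilon(\tilde u):\varepsilon(w)+\big(a'(\chi)-a'(\tilde\chi)\big)e(\tilde u)+W'(\chi)-W'(\tilde\chi).$$

Then $|S|\le C(|\varepsilon(w)|+|\rho|)$. Since $a'\ge0$ and $\tilde\chi_t\le0$,

$$-\iint_{Q_t}a'(\chi)e(w)\rho_t\le-\iint_{Q_t}a'(\chi)\chi_t\,e(w)\le C\int_0^t\|\varepsilon(w)\|\,\|\varepsilon(w_t)\|.$$

The last inequality is (5.1) with $p=w$, together with $e(w(t))=\int_0^t\mathbb C\varepsilon(w):\varepsilon(w_t)$. Thus (5.7) and Young's inequality give

$$\int_0^t\|\rho_t\|^2\le C\int_0^t\big(\|\rho\|^2+\|\varepsilon(w)\|^2+\|\varepsilon(w_t)\|^2\big).\tag{5.8}$$

**Conclusion.** Let

$$Z(t)=\int_0^t\big(\|\rho_t\|^2+\|\varepsilon(w_t)\|^2\big).$$

The initial data agree, so $\|\rho(t)\|^2+\|\varepsilon(w(t))\|^2\le TZ(t)$. By (5.3) and (5.8),

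$$Z(t)\le C\int_0^tkZ.$$

Gronwall's lemma gives $Z=0$. Hence $\rho=0$ and $\varepsilon(w)=0$. Now (5.3) gives $w_t=0$, and so $w=0$. ∎

## Appendix A. On the hypotheses of Theorem 2.4

**The compatibility conditions are necessary.** For a strong solution, $u_t$ and $\chi$ are bounded in $H^2$ and continuous in $H^1$, hence weakly continuous in $H^2$. At almost every time they satisfy $\mathbb C\varepsilon(u_t)\nu=0$ and $\partial_\nu\chi=0$. These conditions define weakly closed subspaces of $H^2$, so they also hold for $v_0$ and $\chi_0$.

**The inclusion $D(\Lambda^{3/2})\subset H^3$ is necessary.** Take $a=0$, $b=1$, $W=0$, $\chi_0=1$ and $u_0=v_0=0$. Given $y\in D(\Lambda^{3/2})$, let

$$f=y+t(\Lambda y-y)\in L^2(0,T;H^1).$$

The momentum equation is then linear, and its unique weak solution is $u=t^2y/2$. A strong solution on any time interval forces $y\in H^3$.

**This inclusion can fail on a $C^1$ domain.** Costabel [C, Section 3] constructs a bounded $C^1$ domain $\Omega\subset\mathbb R^2$ with the following property: an $H^1$ vector field whose normal trace or tangential trace vanishes has zero trace.

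On this domain let $\mathbb C$ be the identity. The eigenfunctions of $\Lambda$ span a dense subspace of $H^1$. So one of them, $y$, with $-\operatorname{div}\varepsilon(y)=\mu y$, has $p:=\operatorname{div}y\not\equiv0$.

Suppose $y\in H^3$. The rows of $\varepsilon(y)$ have zero normal trace, so $\varepsilon(y)=0$ on $\partial\Omega$. Hence $p\in H^2\cap H_0^1$. Then $\nabla p$ has zero tangential trace, so its whole trace vanishes. Taking the divergence of the eigenvalue equation gives $-\Delta p=\mu p$. The zero extension of $p$ is therefore a compactly supported solution of this equation in $\mathbb R^2$. By the Fourier transform it vanishes, a contradiction.
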